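# Sharp dephasing thresholds for collective behavior in an arbitrary number of coupled quantum emitters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solid-state emitters can be packed far below the optical wavelength, but their collective emission competes with pure dephasing at a rate $\gamma^*$. Critical values of $\gamma^*$ have been obtained for two dipole-coupled emitters and for permutation-symmetric ensembles without coherent interactions. We derive thresholds for $N$ emitters in an arbitrary geometry, keeping the full dipole–dipole interaction and truncating no correlations. When radiative decay is the slowest process, superlinear saturation can persist up to $\gamma^*=2\sqrt3\,J$ and no further, where $J$ is the norm of the coherent coupling matrix. For a pair, this raises the known threshold from order $\Omega_{12}^{2/3}$ to order $\Omega_{12}$. The emission rate is governed instead by the largest collective decay rate $\Gamma_{\max}$. An entropy inequality bounds its collective part for every Hamiltonian and every drive. For many emitters sharing a bounded effective number of modes, no excitation-conserving Hamiltonian allows a macroscopic superradiant burst when $\gamma^*>\Gamma_{\max}$, whereas purely dissipative coupling produces one whenever $\gamma^*<\Gamma_{\max}$.

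## I. Introduction

Emitters that share an electromagnetic environment can radiate much faster or much more slowly than they do separately [1,2]. These collective effects offer a route to efficient light–matter interfaces. Molecules and nanocrystals are attractive for this purpose because they can be placed a few nanometers apart. Two-photon resonances and subradiant states have been resolved in molecular pairs [3,4], and bursts have been reported in perovskite systems, up to room temperature [5,6].

These emitters also suffer from strong pure dephasing, and one would like to know how much of it each collective signature tolerates. Quistrebert, Gliott, Lauret and Fayard [7] studied this question for a pair with coherent coupling $\Omega_{12}$, dissipative coupling $\gamma_{12}$ and decay rate $\Gamma_0$. At the two-photon resonance, they found that superlinear saturation and bunching are lost at $\gamma^*\simeq(4\Omega_{12}^2\Gamma_0)^{1/3}$. Transient signatures are lost at $\gamma^*\sim\gamma_{12}$. They left $N>2$ open.

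Results for larger ensembles mostly rely on a single excitation [8] or on permutation symmetry [9–11]. For the Dicke model with coupling $\Gamma$, Bassler, Lyne and Cuerda [10] located the end of the $N^2$ burst at $\gamma^*=N\Gamma$, using a large-$N$ expansion checked by simulations. Rassaert and Roscilde [11] studied the same transition with cumulants and exact numerics. Neither model contains coherent interactions, which are the largest couplings at short distances. For general geometries, burst criteria use the initial slope of the intensity [12,13], which does not depend on $\gamma^*$. The universal bounds of Refs. [14,15] maximize the decay rate over all states, and do not say which rates the dephased dynamics can reach.

Here we remove both the restriction to $N=2$ and the symmetry assumption. Our main tool is the von Neumann entropy. No Hamiltonian changes it, and radiative decay removes it at a rate of at most $N\Gamma_0$. We show that dephasing produces it at a rate controlled by the collective emission itself. Since $N$ emitters can store only a limited entropy, this constrains their emission whatever their interactions. A separate resolvent argument treats the weak-drive signatures.

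Section II presents the model and the entropy inequality. Section III treats the steady state and Sec. IV the free evolution. Table I collects the thresholds, and the appendices contain the proofs.

| Signature | Pair, Ref. [7] | $N$ emitters, this work |
|---|---|---|
| Superlinear saturation | $(4\Omega_{12}^2\Gamma_0)^{1/3}$ | $2\sqrt3\,J$ |
| Excess bunching ($g^{(2)}(0)\ge2$ for a pair) | $(4\Omega_{12}^2\Gamma_0)^{1/3}$ | $4\sqrt2\,J$ |
| Collective emission rate under any drive | not studied | at most of order $\Gamma_{\max}$ |
| Burst from full inversion | of order $\gamma_{12}$ | $\Gamma_{\max}$ |

*Table I. Critical dephasing rates. In the first two rows, Ref. [7] fixes the laser at the two-photon resonance, while we maximize over laser frequencies and configurations with a given $J$. Our last entry is the maximum over excitation-conserving Hamiltonians, for $N\to\infty$ with $N\Gamma_0/\Gamma_{\max}$ bounded.*

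## II. Model

### A. Master equation

We consider $N\ge2$ two-level emitters with lowering operators $\sigma_i$, and set $\hbar=1$. Let $n_i=\sigma_i^\dagger\sigma_i$ and $h_i=1-n_i$. The operators $\hat n=\sum_in_i$ and $\hat m=\sum_ih_i$ count excitations and holes. We use the local master equation of Ref. [7], appropriate at high temperature:

$$
\dot\rho=-i[H,\rho]+\sum_{ij}\gamma_{ij}\Big(\sigma_j\rho\sigma_i^\dagger-\tfrac12\{\sigma_i^\dagger\sigma_j,\rho\}\Big)+\gamma^*\sum_i\Big(n_i\rho n_i-\tfrac12\{n_i,\rho\}\Big).\tag{1}
$$

The matrix $\gamma$ is real, symmetric and positive semidefinite, with $\gamma_{ii}=\Gamma_0$. Its off-diagonal elements include the Debye–Waller/Franck–Condon factor $\alpha$. For a laser of frequency $\omega$ and complex profile $\xi\neq0$,

$$
H=\sum_i(\omega_i-\omega)n_i+\sum_{i\ne j}\Omega_{ij}\sigma_i^\dagger\sigma_j+\frac{\Omega_R}{2}\sum_i\big(\xi_i\sigma_i^\dagger+\xi_i^*\sigma_i\big).\tag{2}
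$$

Only Sec. III A uses this particular Hamiltonian.

We write $J=\|\Omega\|$ for the operator norm of the real symmetric matrix $\Omega_{ij}$, whose diagonal is zero. The largest eigenvalue of $\gamma$ is $\Gamma_{\max}$. For a pair, $J=|\Omega_{12}|$ and $\Gamma_{\max}=\Gamma_0+|\gamma_{12}|$. We define

$$
r=\frac{\gamma^*}{\Gamma_{\max}},\qquad M=\frac{N\Gamma_0}{\Gamma_{\max}}\in[1,N].\tag{3}
$$

The parameter $M$ is an effective number of radiative modes. For parallel dipoles in a volume of fixed size, it stays bounded as $N$ grows. To see this, cover the volume by $k$ cells small enough that $\gamma_{ij}\ge\alpha\Gamma_0/2$ within each. The uniform vector on the most populated cell gives $M\le2k/\alpha$.

### B. Entropy cost of collective emission

The total emission rate is the expectation value of $\hat R=\sum_{ij}\gamma_{ij}\sigma_i^\dagger\sigma_j$. With $n_{exc}=\langle\hat n\rangle$, it reads

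$$
R=\Gamma_0n_{exc}+C,\qquad C=\sum_{i\ne j}\gamma_{ij}\langle\sigma_i^\dagger\sigma_j\rangle.\tag{4}
$$

The collective part $C$ is positive for superradiance and negative for subradiance. It can be measured from the angle-integrated zero-phonon and red-shifted rates, as $C=R_{\rm ZPL}-\alpha R_{vib}/(1-\alpha)$.

Only the two dissipators change the entropy $\mathcal S=-{\rm Tr}\,\rho\ln\rho$. Appendix A shows that their contributions obey

$$
\dot{\mathcal S}_{\rm rad}\ge-N\Gamma_0,\qquad \dot{\mathcal S}_{\rm deph}\ge w\,\frac{C^2}{C+N\Gamma_0},\tag{5}
$$

where the denominator is positive and one may take

$$
w=\begin{cases}2r&\text{for any state},\\[2pt] r\ln\dfrac{\Gamma_{\max}}{m\Gamma_0}&\text{for a state with exactly $m$ holes, }1\le m<\Gamma_{\max}/\Gamma_0.\end{cases}\tag{6}
$$

When $C\gg N\Gamma_0$, each emitted photon therefore leaves an entropy of at least about $w$ in the emitters.

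The radiative bound follows from a known inequality for Lindblad generators [16]. The dephasing bound is in the spirit of the trade-offs between currents and dissipation in stochastic thermodynamics [17], from which we borrow the use of the logarithmic mean. The logarithm in Eq. (6) is what fixes the exact burst threshold.

## III. Steady-state observables

### A. Excited-state population and $g^{(2)}(0)$

We first consider the two steady-state observables of Ref. [7], in the regime where $\Gamma_0$ is small compared with the coherent couplings and with $\gamma^*$. Precisely, we expand in $\Omega_R$ and keep the leading term of each coefficient as $\Gamma_0\to0$. The quantities $N$, $\gamma^*$, $\Omega_{ij}$, $\omega_i-\omega$ and $\gamma_{ij}/\Gamma_0$ are held fixed. We assume that the nonzero $\Omega_{ij}$ connect all the emitters. The detected field is $D\propto\sum_ie^{i\phi_i}\sigma_i$, with arbitrary phases.

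Appendix B shows that a single number $\chi$ controls both observables:

$$
n_{exc}=n_{\rm lin}+\frac{\chi-2}{N}\,n_{\rm lin}^2+\dots,\qquad g^{(2)}(0)=2\Big(1-\frac1N\Big)+\frac{2\chi}{N}.\tag{7}
$$

Here $n_{\rm lin}\propto\Omega_R^2$ is the linear response. Setting $\chi=0$ gives the behavior of identical independent emitters. For every $N$, geometry, set of detunings and drive profile, we prove that

$$
|\chi|\le2\eta^2+2\eta\sqrt{1+\eta^2},\qquad\eta=\frac{2J}{\gamma^*}.\tag{8}
$$

Equivalently, $|\chi|\ge\chi_0>0$ requires $\gamma^*\le4J\sqrt{1+\chi_0}/\chi_0$.

The saturation curve is superlinear when $\chi>2$. The bunching criterion of Ref. [7], $g^{(2)}(0)\ge2$ for a pair, corresponds to $\chi\ge1$. These two signatures are therefore absent at all laser frequencies above

$$
\gamma^*_{lim}=2\sqrt3\,J\quad\text{(saturation)},\qquad\gamma^*_{lim}=4\sqrt2\,J\quad\text{(bunching)}.\tag{9}
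$$

Both constants are optimal. For two equally driven emitters of frequency $\omega_0$, with $\delta=\omega-\omega_0$, we find

$$
1+\chi=\frac{\gamma^{*2}+4(\delta-\Omega_{12})^2}{\gamma^{*2}+4(\delta+\Omega_{12})^2}.\tag{10}
$$

This attains the upper bound in Eq. (8) at

$$
\delta=-{\rm sgn}(\Omega_{12})\sqrt{\Omega_{12}^2+\gamma^{*2}/4}.\tag{11}
$$

For any larger $N$, the bound is approached by such a pair weakly linked to $N-2$ undriven emitters.

Equation (10) agrees with Ref. [7] at the two frequencies studied there. At $\delta=\Omega_{12}$ it gives $g^{(2)}(0)=1/2$ for $\gamma^*=4|\Omega_{12}|$. At $\delta=0$ it gives $\chi=0$, as expected since $(4\Omega_{12}^2\Gamma_0)^{1/3}$ vanishes with $\Gamma_0$.

The optimal frequency (11) lies on the side of the transition from the symmetric state $|S\rangle$ to the doubly excited state $|E\rangle$. The first photon is absorbed in the dephasing-broadened wing of the $|S\rangle$ line, and the second is absorbed closer to resonance. This sequential process needs no two-photon coherence, which explains its robustness. For $\Omega_{12}=20\Gamma_0$, the leading-order thresholds rise from about $12\Gamma_0$ to $69\Gamma_0$ for saturation and $113\Gamma_0$ for bunching.

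### B. Emission rate under an arbitrary drive

We now allow any initial state and any Hamiltonian $H(t)$, with no small parameter. Define

$$
c(t)=\frac1t\int_0^t\frac{|C(t')|}{N\Gamma_0}\,dt'.
$$

We integrate Eq. (5) with $w=2r$, after replacing $C$ by $|C|$ in the denominator. Since $0\le\mathcal S\le N\ln2$ and $x^2/(1+x)$ is convex for $x\ge0$, Jensen's inequality gives $2rc^2/(1+c)\le1+\ln2/(\Gamma_0t)$. Hence

$$
c(t)\le\varepsilon+\sqrt\varepsilon,\qquad\varepsilon=\frac{\Gamma_{\max}}{2\gamma^*}\Big(1+\frac{\ln2}{\Gamma_0t}\Big).\tag{12}
$$

In particular, every steady state satisfies

$$
\frac{|R-\Gamma_0n_{exc}|}{N\Gamma_0}\le\frac{\Gamma_{\max}}{2\gamma^*}+\sqrt{\frac{\Gamma_{\max}}{2\gamma^*}}.\tag{13}
$$

For $\gamma^*\gg\Gamma_{\max}$, no interaction or pulse sequence can sustain superradiance or subradiance on the scale $N\Gamma_0$. The largest instantaneous rate is of order $N\Gamma_{\max}$ for delocalized decay [14]. Once $\gamma^*\gtrsim\Gamma_{\max}$, the largest sustainable rate is only $O(N\Gamma_0)$.

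This refines the classification of Ref. [7], where the steady-state thresholds grow with the coherent coupling and the transient ones do not. The emission rate is limited by the dissipative coupling in both situations.

## IV. Free evolution of the coupled emitters

We now start from the fully inverted state and follow the emitted fraction $f(t)=\langle\hat m\rangle/N$. For independent emitters, $f=1-e^{-\Gamma_0t}$. We say that a sequence of ensembles with $N\to\infty$ has a *macroscopic burst* if $f(t_N)$ stays bounded away from zero at times such that $\Gamma_0t_N\to0$.

### A. Above the threshold

Let $H(t)$ be any Hamiltonian commuting with $\hat n$. This covers near-field exchange of any strength, inhomogeneous broadening and interactions between excitations. Appendix C shows that, for $r>1$, any $N$ and $0<\Gamma_0t<1$,

$$
f(t)\le M\,(\Gamma_0t)^{\,1-\Gamma_{\max}/\gamma^*}\Big(5+2\ln\frac1{\Gamma_0t}\Big).\tag{14}
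$$

The exponent is positive. A macroscopic burst is therefore impossible at fixed $r>1$ and bounded $M$.

The mechanism is an entropy barrier. For $m\ll N$, the $m$th hole increases the entropy that the emitters can hold by about $\ln(N/m)$. By Eq. (6), creating it collectively produces about $r\ln[N/(Mm)]$ or more. When $r>1$ and $m/N$ is small, the entropy produced exceeds the room available.

For extended samples, where $M$ grows with $N$, Appendix C also gives

$$
f(t)\le e^{1-2r}+(4r+1)\Gamma_0t,\tag{15}
$$

valid for all $N$, $M$, $r$ and $t$. In every geometry, the fraction emitted in a burst is thus exponentially small in $\gamma^*/\Gamma_{\max}$.

### B. Below the threshold

To show that the threshold cannot be lowered, we take $H=0$ in the rotating frame and keep $\gamma_{ij}$ arbitrary. For $r<1$, let

$$
N_b=\frac{(1-r)^5N}{144M^3},\qquad t_b=\frac{\ln N_b}{\Gamma_{\max}-\gamma^*}.\tag{16}
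$$

Appendix D shows that, whenever $N_b\ge2$,

$$
R(t_b)\ge\frac{(1-r)^5}{576M^4}\,N^2\Gamma_0,\qquad f(t_b)\ge\frac{(1-r)^4}{1152M^3}.\tag{17}
$$

At fixed $r$ and bounded $M$, we have $\Gamma_0t_b=O(\ln N/N)$. This is a macroscopic burst with an intensity of order $N^2$. For $r>1$, the same appendix gives $R(t)\le N\Gamma_0\,r/(r-1)$ at all times when $H=0$.

Equations (14) and (17) apply to every sequence of geometries with bounded $M$. The critical rate for a macroscopic burst, maximized over excitation-conserving Hamiltonians, is therefore

$$
\gamma^*_{lim}=\Gamma_{\max}.\tag{18}
$$

For $\gamma_{ij}=\Gamma$, this proves the Dicke threshold $N\Gamma$ of Ref. [10]. More generally, it shows that coherent interactions cannot raise the threshold, even when $J\gg\gamma^*$.

Finally, $c(1/\Gamma_0)\ge f(t_b)-\Gamma_0t_b$ stays bounded away from zero at large $N$ for fixed $r<1$. The rate $\Gamma_{\max}$ in Eq. (12) thus cannot be replaced by a parametrically smaller one.

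## V. Conclusion

We have obtained dephasing thresholds for $N$ dipole-coupled emitters without any symmetry assumption. Weak-drive saturation and photon statistics are governed by $J$, with optimal constants. The emission rate and the burst are governed by $\Gamma_{\max}$. Both scales follow from $N\times N$ matrices, so they can be evaluated far beyond the sizes at which Eq. (1) can be solved. For experiments on molecules, Eq. (11) indicates where to tune the laser to identify a coupled pair after its two-photon peak has disappeared.

The results have definite limits. They all assume local Markovian dephasing. The weak-drive results are asymptotic in $\Gamma_0$, and we have not shown that this limit is uniform in $N$. The existence of the burst is proved for $H=0$, with unoptimized prefactors, and a particular interaction may destroy it at a lower dephasing rate. For growing $M$, we have the suppression (15) but no exact threshold. That case and the low-temperature regime of Ref. [7] remain open.

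## Appendix A: Entropy inequalities

We assume that $\rho$ has full rank on the excitation sectors under consideration. The general case follows by mixing the initial state with a small multiple of the identity on those sectors. Full rank then persists at finite times, and all our integrated inequalities are continuous in the mixing parameter.

### 1. Radiative decay

Write $\gamma=\ell^T\ell$ with $\ell$ real. The jump operators are $L_\mu=\sum_j\ell_{\mu j}\sigma_j$. We also use the local fields $F_i=\sum_j\gamma_{ij}\sigma_j=\sum_\mu\ell_{\mu i}L_\mu$. We have

$$
\sum_\mu\langle L_\mu^\dagger L_\mu\rangle=C+\Gamma_0\langle\hat n\rangle,\qquad\sum_\mu\langle L_\mu L_\mu^\dagger\rangle=C+\Gamma_0\langle\hat m\rangle.\tag{A1}
$$

In the eigenbasis of $\rho$, with eigenvalues $p_k$, any jump operator $L$ contributes to $\dot{\mathcal S}$ the amount [16]

$$
\sum_{kl}|L_{kl}|^2p_l\ln\frac{p_l}{p_k}\ge\sum_{kl}|L_{kl}|^2(p_l-p_k)=\langle L^\dagger L-LL^\dagger\rangle.\tag{A2}
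$$

Thus $\dot{\mathcal S}_{\rm rad}\ge\Gamma_0\langle\hat n-\hat m\rangle\ge-N\Gamma_0$.

### 2. Dephasing

With $z_i=n_i-h_i$, the dephasing term in Eq. (1) is $(\gamma^*/4)\sum_i(z_i\rho z_i-\rho)$. Therefore

$$
\dot{\mathcal S}_{\rm deph}=\frac{\gamma^*}4\sum_i\mathcal D_i,
$$

where $\mathcal D_i={\rm Tr}\,\rho\,[\ln\rho-\ln(z_i\rho z_i)]$ is a relative entropy.

We use the logarithmic mean

$$
\Lambda(x,y)=\int_0^1x^\theta y^{1-\theta}d\theta=\frac{x-y}{\ln(x/y)}.
$$

It is symmetric, increasing, concave and homogeneous of degree one. It is therefore superadditive, and at most $(x+y)/2$.

Let $Y_i=\sum_{j\ne i}\gamma_{ij}\sigma_i^\dagger\sigma_j$, so that $C=\sum_i\langle Y_i\rangle$. Since $Y_i=n_iY_ih_i$, its singular value decomposition $Y_i=\sum_ky_k|u_k\rangle\langle v_k|$, with $y_k>0$, satisfies $z_iu_k=u_k$ and $z_iv_k=-v_k$. The planes spanned by $(u_k,v_k)$ are mutually orthogonal and invariant under $z_i$.

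Let $\rho_k$ be the block of $\rho$ in the $k$th plane, with diagonal elements $a_k,b_k$, off-diagonal element $c_k$ and eigenvalues $\lambda_k^\pm$. Up to a multiple of the identity, $\ln\rho_k=\rho_k/\Lambda(\lambda_k^+,\lambda_k^-)$. The relative entropy between $\rho_k$ and $z_i\rho_kz_i$ is thus $4|c_k|^2/\Lambda(\lambda_k^+,\lambda_k^-)$.

Relative entropy cannot increase under pinching onto these planes and their common orthogonal complement [18]. The complement contributes a nonnegative amount, so

$$
\mathcal D_i\ge\sum_k\frac{4|c_k|^2}{\Lambda(\lambda_k^+,\lambda_k^-)}\ge\sum_k\frac{4|c_k|^2}{\Lambda(a_k,b_k)}.
$$

The last step uses concavity, since $(a_k,b_k)$ is a convex combination of $(\lambda_k^+,\lambda_k^-)$ and $(\lambda_k^-,\lambda_k^+)$. The Cauchy–Schwarz inequality and superadditivity give

$$
|\langle Y_i\rangle|^2\le\Big(\sum_ky_k|c_k|\Big)^2\le\frac{\mathcal D_i}4\sum_ky_k^2\Lambda(a_k,b_k)\le\frac{\mathcal D_i}4\,\Lambda\big(\langle Y_iY_i^\dagger\rangle,\langle Y_i^\dagger Y_i\rangle\big).
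$$

Applying the same two steps to the sum over $i$ yields

$$
\gamma^*C^2\le\dot{\mathcal S}_{\rm deph}\,\Lambda(A,B),\qquad A=\sum_i\langle Y_iY_i^\dagger\rangle,\quad B=\sum_i\langle Y_i^\dagger Y_i\rangle.\tag{A3}
$$

### 3. Bounds on $A$ and $B$

Set $W=C+N\Gamma_0$ and $K=\gamma-\Gamma_0\mathbb 1$. The matrix $Q_{jk}=\frac12\langle\sigma_j^\dagger\sigma_k+\sigma_k\sigma_j^\dagger\rangle$ is positive semidefinite with diagonal $1/2$. Hence $C+N\Gamma_0/2={\rm Tr}(\gamma Q)\ge0$, and $W>0$.

Direct expansion gives

$$
Y_iY_i^\dagger+Y_i^\dagger Y_i=\sum_{j\ne k}K_{ij}K_{ik}\sigma_j^\dagger\sigma_k+\sum_jK_{ij}^2(n_ih_j+h_in_j).
$$

Since $n_ih_j+h_in_j\le1$, we obtain $A+B\le{\rm Tr}[K^2(Q+\mathbb 1/2)]$. We now use $K^2=\gamma^2-2\Gamma_0K-\Gamma_0^2\mathbb 1$ and $\gamma^2\le\Gamma_{\max}\gamma$:

$$
A+B\le\Gamma_{\max}W-\Gamma_0(2C+N\Gamma_0)\le\Gamma_{\max}W.\tag{A4}
$$

Then $\Lambda(A,B)\le\Gamma_{\max}W/2$, which proves the first line of Eq. (6).

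Since $\sum_\mu\ell_{\mu i}^2=\Gamma_0$, every vector $\psi$ satisfies

$$
\|h_iF_i\psi\|^2\le\Gamma_0\sum_\mu\|h_iL_\mu\psi\|^2.\tag{A5}
$$

Each $L_\mu$ creates one hole, so summing over $i$ gives

$$
\sum_iF_i^\dagger h_iF_i\le\Gamma_0(\hat m+1)\hat R.\tag{A6}
$$

Consider a state with exactly $m\ge1$ holes and $n=N-m$ excitations. Because $\sigma_i^\dagger F_i=Y_i+\Gamma_0n_i$, the left side of Eq. (A6) has expectation value $B+2\Gamma_0C+\Gamma_0^2n$. Equation (A1) gives $-C\le\Gamma_0m$. Therefore

$$
B\le\Gamma_0m(C+\Gamma_0n)-\Gamma_0C\le\Gamma_0m\,[C+\Gamma_0(n+1)]\le\Gamma_0mW.
$$

For $m\Gamma_0<\Gamma_{\max}$, it follows that

$$
\Lambda(A,B)\le W\Lambda(\Gamma_{\max},m\Gamma_0)\le\frac{W\Gamma_{\max}}{\ln(\Gamma_{\max}/m\Gamma_0)}.
$$

With Eq. (A3), this proves the second line of Eq. (6).

## Appendix B: Weak-drive thresholds

### 1. Reduction to rate equations

Write the generator of Eq. (1) as $\mathcal L_0+\Gamma_0\mathcal L_1+\Omega_R\mathcal L_2$. Here $\mathcal L_0$ contains the dephasing and the undriven Hamiltonian $H_0$. We use the scalar product $\langle X,Y\rangle={\rm Tr}\,X^\dagger Y$, and let $\Pi_n$ project onto $n$ excitations.

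If $\mathcal L_0X=0$, then ${\rm Re}\langle X,\mathcal L_0X\rangle=0$, so $X$ is diagonal in the product basis. It must then commute with $H_0$. By connectivity, it is a combination of the $\Pi_n$. The orthogonal projector $\mathcal P$ onto their span obeys $\mathcal P\mathcal L_0=\mathcal L_0\mathcal P=0$, and $\mathcal L_0$ is invertible on the complement.

For small $\Gamma_0$ and $\Omega_R$, we can therefore eliminate $(1-\mathcal P)\rho$ exactly from the steady-state equation. The resulting generator is analytic and preserves the trace. It is even in $\Omega_R$, because conjugation by $(-1)^{\hat n}$ reverses only $\mathcal L_2$. Set $\Omega_R^2=\lambda\Gamma_0$ and divide by $\Gamma_0$. The generator becomes

$$
\mathcal P\mathcal L_1\mathcal P-\lambda\,\mathcal P\mathcal L_2\mathcal L_0^{-1}\mathcal L_2\mathcal P+O(\Gamma_0),\tag{B1}
$$

which is analytic in $(\Gamma_0,\lambda)$ and has a simple zero eigenvalue at the origin.

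The steady-state blocks $\Pi_n\rho\Pi_n$ are thus jointly analytic, and they reduce to $p_n\Pi_n/\binom Nn$ at $\Gamma_0=0$. They are $O(\lambda^n)$, since each order in $\Omega_R$ adds at most one excitation on one side of $\rho$. Their Taylor coefficients in $\lambda$ converge to those obtained from the first two terms of Eq. (B1).

These two terms define a birth–death chain for the $p_n$. The first gives the downward rate $n\Gamma_0$. For the second, let $X_n=\sum_i\xi_i\sigma_i^\dagger\Pi_n$, and let $\mathcal A_n$ be $-\mathcal L_0$ restricted to operators of the form $\Pi_{n+1}X\Pi_n$. In this block, $\mathcal L_2\Pi_n$ and $\mathcal L_2\Pi_{n+1}$ equal $-iX_n/2$ and $+iX_n/2$. The upward rate from $n$ is then

$$
u_n=\frac{\Omega_R^2}{2\binom Nn}\,{\rm Re}\langle X_n,\mathcal A_n^{-1}X_n\rangle,\tag{B2}
$$

and the reverse stimulated rate is $u_n\binom Nn/\binom N{n+1}$. Consequently,

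$$
\frac{p_1}{p_0}=\frac{u_0}{\Gamma_0+u_0/N},\qquad\frac{p_2}{p_1}=\frac{u_1}{2\Gamma_0}+O(\lambda^2).
$$

For $D=\sum_ie^{i\phi_i}\sigma_i$, the leading terms are $\langle D^\dagger D\rangle=p_1$ and $\langle D^{\dagger2}D^2\rangle=4p_2$. Expanding $p_1+2p_2$ and $4p_2/p_1^2$ gives Eq. (7), with

$$
n_{\rm lin}=\frac{u_0}{\Gamma_0},\qquad\chi=\frac{Nu_1}{u_0}-(N-1).\tag{B3}
$$

### 2. Bound on $\chi$

Let $a=\gamma^*/2$ and $\mathsf H_{ij}=\Omega_{ij}+(\omega_i-\omega)\delta_{ij}$. Define

$$
x=(a+i\mathsf H)^{-1}\xi,\qquad y=(a-i\mathsf H)^{-1}\xi.
$$

Then $\|x\|=\|y\|$ and ${\rm Re}\langle X_0,\mathcal A_0^{-1}X_0\rangle={\rm Re}\,\xi^\dagger x=a\|x\|^2$.

Denote by $|i\rangle$ and $|ij\rangle$ the states in which the indicated emitters are excited. For a vector $v$, set

$$
\mathcal I(v)=\sum_{i\ne j}v_j|ij\rangle\langle i|,\qquad\mathcal B(v)=\sum_{i\ne j}\Omega_{ji}v_i|ij\rangle\langle i|.
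$$

We have $X_1=\mathcal I(\xi)$, as well as

$$
\langle\mathcal I(\xi),\mathcal I(x)\rangle=(N-1)\xi^\dagger x,\quad\langle\mathcal I(y),\mathcal B(x)\rangle=y^\dagger\Omega x,\quad\|\mathcal B(v)\|\le J\|v\|.
$$

The last inequality holds because $(\Omega^2)_{ii}\le J^2$. The commutator $[H_0,\sigma_i^\dagger]=\sum_j\mathsf H_{ji}\sigma_j^\dagger-2\sum_j\Omega_{ji}\sigma_j^\dagger n_i$ gives

$$
\mathcal A_1\mathcal I(x)=X_1-2i\mathcal B(x),\qquad\mathcal A_1^\dagger\mathcal I(y)=X_1+2i\mathcal B(y).
$$

Substituting both relations into $\langle X_1,\mathcal A_1^{-1}X_1\rangle$ yields the identity

$$
a\|x\|^2\chi={\rm Re}\Big[2i\,y^\dagger\Omega x-4\langle\mathcal B(y),\mathcal A_1^{-1}\mathcal B(x)\rangle\Big].\tag{B4}
$$

Let $p=(x+y)/2$ and $q=(x-y)/2$, so that $\|p\|^2+\|q\|^2=\|x\|^2$. The first term of Eq. (B4) equals $-4\,{\rm Im}\,p^\dagger\Omega q$. Its modulus is at most $4J\|p\|\|q\|$.

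Dephasing damps each coherence between adjacent sectors at a rate of at least $a$. Thus ${\rm Re}\langle X,\mathcal A_1X\rangle\ge a\|X\|^2$, which implies $\|(2a-\mathcal A_1)X\|\le\|\mathcal A_1X\|$. We can therefore write $\mathcal A_1^{-1}=(1+\mathcal U)/2a$ with $\|\mathcal U\|\le1$. Since

$$
2|\langle\mathcal B(y),\mathcal U\mathcal B(x)\rangle|\le\|\mathcal B(x)\|^2+\|\mathcal B(y)\|^2,
$$

the second term of Eq. (B4) lies between $-4\|\mathcal B(p)\|^2/a$ and $4\|\mathcal B(q)\|^2/a$. With $\eta=J/a$, we obtain

$$
-4\eta\|p\|\|q\|-4\eta^2\|p\|^2\le\chi\|x\|^2\le4\eta\|p\|\|q\|+4\eta^2\|q\|^2.
$$

The largest eigenvalue of $\begin{pmatrix}0&2\eta\\2\eta&4\eta^2\end{pmatrix}$ is $2\eta^2+2\eta\sqrt{1+\eta^2}$. This proves Eq. (8).

### 3. Optimality

For the symmetric pair with ground state $|G\rangle$, we have $X_0=\sqrt2|S\rangle\langle G|$ and $X_1=\sqrt2|E\rangle\langle S|$. These are eigenoperators of $\mathcal A_0$ and $\mathcal A_1$, with eigenvalues $a-i(\delta-\Omega_{12})$ and $a-i(\delta+\Omega_{12})$. Equations (B2) and (B3) then give Eq. (10). At the detuning (11), $1+\chi=(\eta+\sqrt{1+\eta^2})^2$, which is equality in Eq. (8).

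The value of $\chi$ defined by Eq. (B4) is continuous in $\Omega$. It is unchanged by adding uncoupled, undriven emitters, because $x$, $y$ and $\mathcal A_1^{-1}\mathcal B(x)$ involve only the pair. Linking the extra emitters arbitrarily weakly therefore approaches the bound for every $N$.

## Appendix C: Absence of a burst

Let $\tau=\Gamma_0t<1$, where $t$ is the final time, and fix

$$
w_0=\ln(1/\tau),\qquad m_0=\lceil N\tau^{1/r}/M\rceil\le N.
$$

We stop the cascade at $m_0$ holes by replacing each $L_\mu$ with $L_\mu\Pi_<$, where $\Pi_<$ projects onto $m<m_0$. The Hamiltonian and the dephasing are unchanged. The state remains block diagonal in $m$, and the blocks with $m<m_0$ evolve exactly as before. The hole number is thus distributed as $\min(m,m_0)$ in the original process.

Let $\bar m$ be its mean and $p_m$ the weight of each block. Let $R_m$ and $C_m$ be the values of $R$ and $C$ in the normalized block. Then $\dot{\bar m}=\sum_{m<m_0}p_mR_m$.

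Applying Eqs. (A1) and (A2) to the modified jump operators gives

$$
\dot{\mathcal S}_{\rm rad}\ge\sum_{m<m_0}p_m\Gamma_0(N-2m)-p_{m_0}(C_{m_0}+\Gamma_0m_0)\ge-N\Gamma_0-p_{m_0}C_{m_0}.\tag{C1}
$$

The dephasing contribution is the average, with weights $p_m$, of the contributions of the normalized blocks. We use Eq. (5) together with

$$
\frac{C^2}{C+N\Gamma_0}\ge C-N\Gamma_0\ge R-2N\Gamma_0.
$$

There are three cases.

- For $1\le m<m_0$, we have $r\ln(\Gamma_{\max}/m\Gamma_0)\ge w_0$. The block contributes at least $w_0(R_m-2N\Gamma_0)$.
- For $m=0$, the same bound holds because its right side is negative.
- For $m=m_0$, we use $2r\ge1$. The block contributes at least $C_{m_0}-N\Gamma_0$.

Adding these to Eq. (C1) cancels $C_{m_0}$ and leaves

$$
\dot{\mathcal S}\ge w_0\dot{\bar m}-(2w_0+2)N\Gamma_0.\tag{C2}
$$

For every real $\beta$, the Gibbs variational inequality gives

$$
\mathcal S\le\beta\bar m+N\ln(1+e^{-\beta})\le\beta\bar m+Ne^{-\beta}.\tag{C3}
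$$

We integrate Eq. (C2) from $\mathcal S=\bar m=0$ and take $\beta=w_0-1$:

$$
\bar m\le Ne^{1-w_0}+(2w_0+2)N\tau\le N\tau\,[5+2\ln(1/\tau)].
$$

For $0\le m\le N$ we have $m/N\le\min(m,m_0)/m_0$. Hence $f\le\bar m/m_0$, which is Eq. (14).

Without stopping the cascade, Eq. (5) with $w=2r$ gives $\dot{\mathcal S}\ge2rR-(4r+1)N\Gamma_0$. Integrating and using Eq. (C3) with $\beta=2r-1$ proves Eq. (15).

## Appendix D: Existence of a burst

We set $H=0$ and use units in which $\Gamma_{\max}=1$. Then $\gamma^*=r$, $N\Gamma_0=M$ and $\sum_jF_j^\dagger F_j\le\hat R$. Let $s=1-r$. As in standard proofs of nonlinear instability, we first bound the moments from above, and then use those bounds to control the nonlinear correction to the brightest mode.

The radiative part of the adjoint generator is

$$
\mathcal L_{\rm rad}^\dagger O=\frac12\sum_j\Big([\sigma_j^\dagger,O]F_j+F_j^\dagger[O,\sigma_j]\Big).\tag{D1}
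$$

### 1. Emission rate

Since $[\sigma_j^\dagger,\hat R]=F_j^\dagger z_j$ and $z_j\le1$, the full adjoint generator satisfies

$$
\mathcal L^\dagger\hat R=\sum_jF_j^\dagger z_jF_j-r(\hat R-\Gamma_0\hat n)\le s\hat R+rM.\tag{D2}
$$

Initially $R=M$. For $r>1$, this gives $R\le Mr/(r-1)$ at all times. From now on $r<1$, and integration gives

$$
R\le\frac Ms\,e^{st},\qquad\langle\hat m+1\rangle\le\frac M{s^2}\,e^{st}.\tag{D3}
$$

### 2. Second moments

Let $\hat G=\sum_\mu L_\mu^\dagger\hat RL_\mu$ and $G=\langle\hat G\rangle$. We insert

$$
[\sigma_j^\dagger,L_\mu L_\nu]=z_j(\ell_{\mu j}L_\nu+\ell_{\nu j}L_\mu)+2\ell_{\mu j}\ell_{\nu j}\sigma_j
$$

into Eq. (D1) and find

$$
\mathcal L_{\rm rad}^\dagger\hat G=2\sum_{\mu j}L_\mu^\dagger F_j^\dagger z_jF_jL_\mu+\sum_j\big(F_j^{\dagger2}\sigma_jF_j+{\rm h.c.}\big).
$$

Take the expectation value in a vector $\psi$, and let $Z=\sum_{\mu j}\|h_jF_jL_\mu\psi\|^2$. Since $z_j=1-2h_j$, the first sum contributes at most $2G-4Z$. Using $\sigma_j=h_j\sigma_j$, and then Eq. (A5) applied to $F_j\psi$, the second contributes at most

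$$
\sum_j\Big(\Gamma_0^{-1}\|h_jF_j^2\psi\|^2+\Gamma_0\|F_j\psi\|^2\Big)\le Z+\Gamma_0R.
$$

Hence $\mathcal L_{\rm rad}^\dagger\hat G\le2\hat G+M\hat R$.

Dephasing damps a monomial $\sigma_i^\dagger\sigma_j^\dagger\sigma_k\sigma_l$ at the rate $r(2-|\{i,j\}\cap\{k,l\}|)$. The part of $L_\mu L_\nu$ that contains $\sigma_j$ is $T_{j\mu\nu}=\sigma_j(\ell_{\mu j}L_\nu+\ell_{\nu j}L_\mu)$. Therefore

$$
\mathcal L_{\rm deph}^\dagger\hat G=-2r\hat G+r\sum_{j\mu\nu}T_{j\mu\nu}^\dagger T_{j\mu\nu}\le-2r\hat G+4rM\hat R,
$$

where the sum was bounded by $4\Gamma_0\sum_\mu L_\mu^\dagger\hat nL_\mu$.

Altogether $\dot G\le2sG+5MR$, with $G(0)=\sum_{i\ne j}(\Gamma_0^2+\gamma_{ij}^2)\le2M^2$. Equation (D3) then gives $G\le7M^2e^{2st}/s^2$.

Next let $V=\langle(\hat m+1)\hat R\rangle$. Each jump adds one hole, so

$$
\mathcal L^\dagger[(\hat m+1)\hat R]=(\hat m+1)\mathcal L^\dagger\hat R+\hat G.
$$

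Both sides of Eq. (D2) commute with $\hat m$. It follows that

$$
\dot V\le sV+M\langle\hat m+1\rangle+G\le sV+\frac{8M^2}{s^2}\,e^{2st}.
$$

With $V(0)=M$, we obtain

$$
V\le\frac{9M^2}{s^3}\,e^{2st}.\tag{D4}
$$

### 3. Growth of the brightest mode

Let $v$ be a real unit eigenvector of $\gamma$ with eigenvalue $1$. Set $b=\sum_jv_j\sigma_j$ and $x=\langle b^\dagger b\rangle$. Then $x(0)=1$, $R\ge x$ and $\sum_jv_jF_j=b$. The exact equation of motion is

$$
\dot x=sx+r\sum_jv_j^2\langle n_j\rangle-2\,{\rm Re}\sum_jv_j\langle b^\dagger h_jF_j\rangle.
$$

The second term is nonnegative. By the Cauchy–Schwarz inequality and Eq. (A6), the third is at least $-2\sqrt{x\Gamma_0V}$. As long as $x>0$,

$$
\frac d{dt}\Big(e^{-st/2}\sqrt x\Big)\ge-e^{-st/2}\sqrt{\Gamma_0V}\ge-\frac{3M^{3/2}}{s^{3/2}\sqrt N}\,e^{st/2}.
$$

Integration gives

$$
e^{-st/2}\sqrt x\ge1-\tfrac12\sqrt{e^{st}/N_b}.
$$

Thus $x$ stays positive and $R\ge e^{st}/4$ on the whole interval $[0,t_b]$. We conclude that $R(t_b)\ge N_b/4$, and that $Nf(t_b)\ge(N_b-1)/4s\ge N_b/8s$ for $N_b\ge2$. Restoring the units gives Eq. (17).

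## References

1. R. H. Dicke, Phys. Rev. **93**, 99 (1954).
2. M. Gross and S. Haroche, Phys. Rep. **93**, 301 (1982).
3. C. Hettich *et al.*, Science **298**, 385 (2002).
4. J.-B. Trebbia, Q. Deplano, P. Tamarat and B. Lounis, Nat. Commun. **13**, 2962 (2022).
5. G. Rainò *et al.*, Nature **563**, 671 (2018).
6. M. Biliroglu *et al.*, Nat. Photon. **16**, 324 (2022).
7. S. Quistrebert, E. Gliott, J.-S. Lauret and N. Fayard, *Critical dephasing rates for the observation of collective behavior in a pair of coupled quantum emitters*, arXiv:2511.17083.
8. G. L. Celardo, P. Poli, L. Lussardi and F. Borgonovi, Phys. Rev. B **90**, 085142 (2014).
9. N. Shammah, N. Lambert, F. Nori and S. De Liberato, Phys. Rev. A **96**, 023863 (2017).
10. N. S. Bassler, J. Lyne and J. Cuerda, *Scaling theory of decoherence in Dicke superradiance*, arXiv:2607.28034.
11. L. Rassaert and T. Roscilde, *Transitions to super-radiance in ensembles of incoherently pumped emitters*, arXiv:2608.15329.
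12. F. Robicheaux, Phys. Rev. A **104**, 063706 (2021).
13. S. J. Masson and A. Asenjo-Garcia, Nat. Commun. **13**, 2285 (2022).
14. W.-K. Mok, A. Poddar, E. Sierra, C. C. Rusconi, J. Preskill and A. Asenjo-Garcia, *Universal scaling laws for correlated decay of many-body quantum systems*, arXiv:2406.00722.
15. C. C. Rusconi, E. Sierra, W.-K. Mok, A. Poddar, S. B. Jäger and A. Asenjo-Garcia, *Optical depth dictates universal bounds on many-body decay in atomic ensembles*, arXiv:2604.24680.
16. F. Benatti and H. Narnhofer, Lett. Math. Phys. **15**, 325 (1988); C. Ou, R. V. Chamberlin and S. Abe, arXiv:1601.07874, Appendix.
17. N. Shiraishi, K. Saito and H. Tasaki, Phys. Rev. Lett. **117**, 190601 (2016); H. Tajima and K. Funo, Phys. Rev. Lett. **127**, 190604 (2021); T. Van Vu and K. Saito, Phys. Rev. X **13**, 011013 (2023).
18. G. Lindblad, Commun. Math. Phys. **40**, 147 (1975).
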